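# A short proof of the maximal inequality for powers of contractions with polygonal numerical range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palai and Ray proved that the powers of a positive Dunford–Schwartz operator on a semifinite von Neumann algebra satisfy a maximal inequality on $L_p$, $1<p<\infty$, if its numerical range lies in a polygon contained in the closed unit disc. We give a short proof, based on a telescoping sum of differences of squares. It needs no fractional averages, no analytic families of operators and no earlier maximal theorem for powers. A variant replaces the numerical range hypothesis by a norm estimate on a single $L_r$.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and write $L_p=L_p(\mathcal M,\tau)$. Throughout, $T:\mathcal M\to\mathcal M$ is a linear map such that

- (i) $\|Tx\|_\infty\le\|x\|_\infty$ for all $x\in\mathcal M$;
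- (ii) $Tx\ge0$ whenever $x\ge0$;
- (iii) $\tau(Tx)\le\tau(x)$ for all $x\in L_1\cap\mathcal M_+$.

Such a map extends to a positive contraction on every $L_p$ [JX, Lemma 1.1]. As usual, $\|\sup_n^+x_n\|_p$ is the norm of $(x_n)$ in the Banach space $L_p(\mathcal M;\ell_\infty)$. For positive $x_n$ it equals $\inf\{\|a\|_p: x_n\le a\text{ for all }n\}$ [JX, §2].

**Theorem 1** (Palai–Ray [PR, Theorem 1.1]). *Suppose that the numerical range of $T$ on $L_2$ lies in a closed polygon contained in the closed unit disc. Then for every $1<p<\infty$,*
$$
\Big\|{\sup_{n\ge0}}^{+}\,T^nx\Big\|_p\le C_p(T)\,\|x\|_p,\qquad x\in L_p. \tag{1}
$$

**Previous results.** Stein [St] proved (1) for self-adjoint $T$ in the commutative case. In the noncommutative case it was proved by Junge and Xu [JX] for self-adjoint $T$, and by Bekjan [Be] when the numerical range lies in a Stolz region. Le Merdy and Xu [LX] proved it when $\sup_n n\|T^n(T-I)\|_{p\to p}<\infty$.

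The only previous proof of Theorem 1 known to us is that of [PR]. It follows Stein's scheme and passes through more than twenty auxiliary statements. Its main steps are:

- an $L_2$ maximal theorem for the powers;
- an induction giving $L_2$ maximal theorems for differences of every order;
- the construction of generalized Cesàro means of complex order, whose coefficients are estimated by singularity analysis;
- repeated Abel summation;
- interpolation of the resulting analytic family.

**What is new.** Our contribution is a proof that needs none of these steps. We construct explicit polynomials $g_l$, with $g_0=1$, that behave like ergodic averages of length $2^l$. We then expand $z^n$ in the differences
$$g_l^2-g_{l+1}^2=(g_l+g_{l+1})(g_l-g_{l+1}).$$
The first factor is dominated by ergodic averages, and this handles the supremum over a dyadic block $2^k\le n<2^{k+1}$. The second factor, multiplied by $z^{2^k}$, has a small square function, and this handles the supremum over $k$.

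The whole proof is in Section 3. Section 4 is an optional supplement, which removes one of the quoted tools and weakens the hypothesis.

**Credit for ideas.** Comparing powers with averages through a square function is Stein's idea. The use of the numerical range for this purpose comes from [DD] and [Be]. The rotated averages and domination arguments used below also occur in [PR]. Interpolating between growing and decaying bounds for dyadic pieces is standard in harmonic analysis; see [R]. Replacing an average $m$ by $1-(1-m)^s$ is a classical way to raise its order of approximation.

## 2. Quoted tools

Put $A_h(z)=\frac1h\sum_{i=0}^{h-1}z^i$. For a sequence of polynomials $(f_n)_{n\ge1}$, let $N_p[f_n]\in[0,\infty]$ be the best constant in
$$\Big\|{\sup_{n\ge 1}}^{+}f_n(T)x\Big\|_p\le N_p[f_n]\,\|x\|_p .$$
We use three published results, all of which are also used in [PR].

**(A) The Dunford–Schwartz inequality** [JX, Theorem 0.1(i)]. Let $1<q<\infty$ and $0\le x\in L_q$. There is $a\in L_q$ with $\|a\|_q\le C_q\|x\|_q$ and $A_h(T)x\le a$ for all $h\ge1$.

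**(B) Riesz–Thorin interpolation** [JX, Proposition 2.5]. The spaces $L_p(\mathcal M;\ell_\infty)$, like the spaces $L_p$, form a complex interpolation scale. Hence
$$N_p[f_n]\le N_q[f_n]^{1-\theta}N_2[f_n]^{\theta}\qquad\text{if}\quad \frac1p=\frac{1-\theta}q+\frac\theta2,\quad 0<\theta<1 .$$

**(C) The Delyon–Delyon inequality** [DD, Theorem 3]. Let $\Delta\subset\mathbb C$ be compact and convex with nonempty interior. If $S$ is a Hilbert space operator with numerical range in $\Delta$, then for all polynomials $f_k$ and all vectors $x$,
$$\sum_k\|f_k(S)x\|^2\le C_\Delta\,\|x\|^2\,\sup_{z\in\Delta}\sum_k|f_k(z)|^2 .$$

Facts (A) and (B) hold for every $T$ satisfying (i)–(iii), including operators for which (1) fails, such as the shift on $\mathbb Z$. Fact (C) is a convenience, and Section 4 gives an elementary substitute.

## 3. Proof of Theorem 1

Each vertex of the polygon lies on a chord of the unit circle $\mathbb T$. So we may enlarge the polygon to $\Delta=\operatorname{conv}E$, where $E\subset\mathbb T$ is finite and $0$ is an interior point of $\Delta$. Let $d=\#E$, and let $\delta$ be the least distance between distinct points of $E$.

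Fix $p$. If $p\ne2$, choose $q\in(1,\infty)$ and $\theta\in(0,1)$ as in (B). If $p=2$, take $q=2$ and $\theta=1$. Fix an integer $s>1/\theta$. Constants implicit in $\lesssim$ depend only on $E$, $q$ and $s$.

### Flat polynomials

Call a polynomial *$K$-flat* if, for some $h\ge1$, it has the form $\sum_{i<h}c_iz^i$ with all $|c_i|\le K/h$.

**Lemma 1.** *Let $f_1,f_2,\dots$ be $K$-flat. Then $N_q[f_n]\lesssim K$. Moreover, for any elements $y_k\in L_2$ and any map $n\mapsto k(n)$,*
$$\Big\|{\sup_n}^{+}f_n(T)y_{k(n)}\Big\|_2\lesssim K\Big(\sum_k\|y_k\|_2^2\Big)^{1/2}. \tag{2}$$

*Proof.* Let $x\in L_q$. Split $x$, the $y_k$ and the coefficients of the $f_n$ into the positive and negative parts of their real and imaginary parts. At the cost of a factor $16$, we may thus assume that they are all positive. Then $0\le f_n(T)x\le KA_{h(n)}(T)x$ for suitable $h(n)$, and (A) gives the first claim.

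For (2), assume that the right side is finite and put $y=(\sum_ky_k^2)^{1/2}$. Then $\|y\|_2^2=\sum_k\|y_k\|_2^2$, and $y_k\le y$ because the square root is operator monotone. Hence $0\le f_n(T)y_{k(n)}\le KA_{h(n)}(T)y$, and (A) applies again. ∎

### The cutoffs

For $l\ge0$ define
$$m_l=A_{2^l},\qquad u_l(z)=\prod_{\xi\in E}\big(1-m_l(\bar\xi z)\big),\qquad g_l=1-u_l^{\,s}.$$
Since $m_0=1$, we have $g_0=1$.

When expanded, each of $g_l$ and $g_l^2$ is a signed sum of at most $4^{sd}$ *nonempty* products of at most $2sd$ factors $m_l(\bar\xi z)$. Such a factor has $2^l$ coefficients, each of modulus $2^{-l}$. In particular, multiplying a polynomial by it does not increase the largest modulus of the coefficients. Therefore
$$g_l\text{ and }g_l^2\text{ have degree at most }2sd\,2^l\text{ and coefficients of modulus at most }4^{sd}2^{-l}. \tag{3}$$

**Lemma 2.** *For $1\le j\le k$ let $D_{j,k}=z^{2^k}(g_{k-j}-g_{k-j+1})$. Then for all $j\ge1$ and $x\in L_2$,*
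$$\Big(\sum_{k\ge j}\|D_{j,k}(T)x\|_2^2\Big)^{1/2}\lesssim2^{-sj}\|x\|_2 .$$

*Proof.* Write $z\in\Delta$ as a convex combination $\sum_{\eta\in E}t_\eta\eta$, and choose $\xi\in E$ with $t_\xi\ge1/d$. Then
$$\rho:=1-|z|^2=\frac12\sum_{\eta,\eta'}t_\eta t_{\eta'}|\eta-\eta'|^2\ \ge\ \frac\delta d\sum_\eta t_\eta|\xi-\eta|\ \ge\ \frac\delta d\,|\xi-z| .$$
For $|w|\le1$ we have $|1-m_l(w)|\le\min(2,\,2^l|1-w|)$. Hence $|u_l(z)|\lesssim2^l|\xi-z|\lesssim2^l\rho$.

Since $g_{k-j}-g_{k-j+1}=u_{k-j+1}^s-u_{k-j}^s$ and $|z|^2\le e^{-\rho}$, it follows that
$$\sum_{k\ge j}|D_{j,k}(z)|^2\lesssim2^{-2sj}\sum_{k\ge0}(2^k\rho)^{2s}e^{-2^k\rho}\lesssim2^{-2sj}.$$
The last bound is uniform in $\rho\ge0$, because $v^{2s}e^{-v}\lesssim\min(v,1/v)$ for $v>0$. Now apply (C). ∎

### The decomposition

For $n\ge1$, define $k=k(n)$ by $2^k\le n<2^{k+1}$. Since $g_0=1$, telescoping gives
$$z^n=z^ng_k^2+\sum_{j=1}^{k}R_{j,n},\qquad R_{j,n}=z^n\big(g_{k-j}^2-g_{k-j+1}^2\big). \tag{4}$$
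Each piece factors as
$$R_{j,n}=F_{j,n}\,D_{j,k},\qquad F_{j,n}=z^{\,n-2^k}\big(g_{k-j}+g_{k-j+1}\big).$$
When $j>k$, set $R_{j,n}=F_{j,n}=D_{j,k}=0$.

By (3), $R_{j,n}$ and $F_{j,n}$ have degree less than $(2sd+2)2^k$ and coefficients of modulus at most $2\cdot4^{sd}2^{j-k}$. So both are $C2^j$-flat, where $C=(4sd+4)4^{sd}$. Likewise $z^ng_k^2$ is $C$-flat.

Fix $j\ge1$. The first part of Lemma 1 gives
$$N_q[R_{j,n}]\lesssim2^j .$$
Applying (2) with $f_n=F_{j,n}$ and $y_k=D_{j,k}(T)x$, and then Lemma 2, gives
$$N_2[R_{j,n}]\lesssim2^j\,2^{-sj}.$$
By (B), or directly if $p=2$,
$$N_p[R_{j,n}]\lesssim2^{(1-\theta s)j}. \tag{5}$$

Since $\theta s>1$, the series $\sum_{j\ge1}(R_{j,n}(T)x)_{n\ge1}$ converges absolutely in $L_p(\mathcal M;\ell_\infty)$, with norm $\lesssim\|x\|_p$. The first part of Lemma 1 holds for any exponent in $(1,\infty)$, so $N_p[z^ng_{k(n)}^2]<\infty$. By (4), $N_p[z^n]<\infty$. The term $n=0$ adds at most $\|x\|_p$. This proves Theorem 1. ∎

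**Remark (contractions that are not positive).** It is noted in [PR] that positivity can be dropped in the commutative case. Our proof gives this too, since positivity enters only through Lemma 1. A contraction $T$ of both $L_1(\Omega)$ and $L_\infty(\Omega)$ has a linear modulus $|T|$. This is a positive contraction of both spaces with $|Tx|\le|T|\,|x|$ [K, §4.1]. For $K$-flat $f$ we get $|f(T)x|\le KA_h(|T|)\,|x|$. Lemma 1 then follows from (A) applied to $|T|$, with $y=(\sum_k|y_k|^2)^{1/2}$.

## 4. Supplement: dispensing with (C)

For a finite nonempty set $E\subset\mathbb T$, put $Q(z)=\prod_{\xi\in E}(z-\xi)$. Consider the condition
$$\sup_{n\ge0}\,(n+1)\,\|T^nQ(T)\|_{r\to r}<\infty. \tag{6}$$
This is the $\mathrm{Ritt}_E$ condition of Bouabdillah and Le Merdy [BL] on $L_r$. In this section, implicit constants may also depend on the supremum in (6).

**Theorem 2.** *If $T$ satisfies (i)–(iii), and (6) holds for one such $E$ and one $r\in[1,\infty]$, then (1) holds for all $1<p<\infty$.*

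For $E=\{1\}$ this follows from [LX] and Blunck's extrapolation theorem [Bl]. For commutative $\mathcal M$ it follows from results of [PR]. The general statement does not appear there.

*Proof.* Keep the polynomials of Section 3, with $s\ge2$. The numerical range was used only in Lemma 2. We prove the substitute
$$\Big(\sum_{k\ge j}\|D_{j,k}(T)x\|_2^2\Big)^{1/2}\lesssim2^{-(s-1)j/2}\|x\|_2 . \tag{7}$$
This suffices: the exponent in (5) becomes $(1-\theta(s-1)/2)j$, and we choose $s>1+2/\theta$.

Factor
$$g_l-g_{l+1}=w_l\,(u_{l+1}-u_l),\qquad w_l=\sum_{a=0}^{s-1}u_l^{\,a}\,u_{l+1}^{\,s-1-a}.$$
Taking $l=k-j$, we see that (7) follows from the two estimates
$$\sum_{l\ge0}\|(u_{l+1}-u_l)(T)x\|_2^2\lesssim\|x\|_2^2, \tag{8}$$
$$\|T^{2^k}w_l(T)\|_{2\to2}\lesssim2^{(l-k)(s-1)/2}. \tag{9}$$

*Proof of (8).* Let $S$ be a Hilbert space contraction and put $x_l=m_l(S)x$. Then
$$x_{l+1}=\tfrac12\big(x_l+S^{2^l}x_l\big),\qquad x_l-x_{l+1}=\tfrac12\big(x_l-S^{2^l}x_l\big).$$
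The parallelogram law gives $\|x_l-x_{l+1}\|^2\le\|x_l\|^2-\|x_{l+1}\|^2$. Summing yields $\sum_l\|x_l-x_{l+1}\|^2\le\|x\|^2$, a classical estimate (compare [JOR]).

Apply this with $S=\bar\xi T$ for each $\xi\in E$. Pass from $u_l(T)$ to $u_{l+1}(T)$ by changing the $d$ factors one at a time. All the factors commute and have norm at most $2$, so (8) follows.

*Proof of (9).* By partial fractions,
$$v_l(z):=\frac{u_l(z)}{Q(z)}=\sum_{\xi\in E}\frac1{Q'(\xi)}\,\frac{1-m_l(\bar\xi z)}{z-\xi}\prod_{\eta\in E\setminus\{\xi\}}\big(1-m_l(\bar\eta z)\big).$$
The quotient $(1-m_l(w))/(1-w)$ is a polynomial with nonnegative coefficients whose sum is at most $2^l$. So $v_l$ is a polynomial and $\|v_l(T)\|_{r\to r}\lesssim2^l$. By (6),
$$\|T^nu_l(T)\|_{r\to r}\lesssim\frac{2^l}{n+1},\qquad n,l\ge0.$$

Each term of $w_l$ is a product of $s-1$ factors $u_l$ or $u_{l+1}$. Give each factor a power $T^n$ with $n=\lfloor2^k/(s-1)\rfloor$. This shows that
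$$\|T^{2^k}w_l(T)\|_{r\to r}\lesssim2^{(l-k)(s-1)}.$$
On $L_{r'}$, where $1/r+1/r'=1$, the same operator has norm at most $s2^{d(s-1)}$. Interpolating halfway between $L_r$ and $L_{r'}$ gives (9). ∎

Finally, a standard contour estimate (compare [BL]) shows that Theorem 2 contains Theorem 1.

**Lemma 3.** *Let $\Delta=\operatorname{conv}E$ be as in Section 3. If the numerical range of $T$ on $L_2$ lies in $\Delta$, then (6) holds with $r=2$.*

*Proof.* Let $n\ge1$, and let $c>0$ be the radius of a disc about $0$ contained in $\Delta$. By convexity, $(1+\frac1n)\Delta=\Delta+\frac1n\Delta$ contains the $c/n$-neighbourhood of $\Delta$. For $\lambda$ on its boundary, the usual numerical range bound gives
$$\|(\lambda-T)^{-1}\|_{2\to2}\le\operatorname{dist}(\lambda,\Delta)^{-1}\le n/c .$$
Cauchy's formula on this boundary, with $\lambda=(1+\frac1n)z$, yields
$$\|T^nQ(T)\|_{2\to2}\lesssim n\int_{\partial\Delta}|z|^n\Big(|Q(z)|+\frac1n\Big)\,|dz| .$$

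The boundary of $\Delta$ consists of $2d$ half-edges $z=(1-t)\xi+t\eta$, $0\le t\le\frac12$. On each of them, $|Q(z)|\lesssim t$ and $|z|^2=1-t(1-t)|\xi-\eta|^2\le e^{-\delta^2t/2}$. Hence
$$\|T^nQ(T)\|_{2\to2}\lesssim n\int_0^\infty e^{-\delta^2nt/4}\Big(t+\frac1n\Big)\,dt\lesssim\frac1n .\qquad∎$$

Thus Theorem 1 follows from (A), Riesz–Thorin interpolation and elementary operator theory alone.
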